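\documentclass[a4paper]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\DeclareMathOperator{\id}{Id}

\begin{document}
\title[The smooth classification of quasitoric manifolds]{A short proof of the smooth classification of quasitoric manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{57R55, 57S12, 57S15, 52B11}
\keywords{quasitoric manifolds, simple polytopes, manifolds with corners, equivariant smooth structures}

\begin{abstract}
In 2011 Wiemeler classified quasitoric manifolds, and simply connected six-dimensional torus manifolds without odd cohomology, up to equivariant diffeomorphism. We give a short proof of this classification.

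The main step is a direct construction of a diffeomorphism between two combinatorially equivalent simple polytopes. It proceeds one vertex at a time, by flowing along vector fields, and uses no results on diffeomorphisms of spheres or discs. A cocycle argument then lifts the diffeomorphism to the manifolds.
\end{abstract}

\maketitle

\section{Introduction}

In 1991 Davis and Januszkiewicz \cite{DJ} showed that a quasitoric manifold can be recovered, up to equivariant homeomorphism, from a simple polytope whose facets are labelled by circles. Their result raises a question.

\begin{question}
To what extent do these data determine the equivariant diffeomorphism type?
\end{question}

Wiemeler answered it in \cite{W13}. To state his answer, let \(T\) be an \(n\)-dimensional torus and \(P\) a simple convex \(n\)-polytope. A \emph{characteristic map} \(\lambda\) labels the facets of \(P\) by circle subgroups of \(T\), in such a way that \(T\) is the direct product of the \(n\) circles at each vertex. For \(x\in P\) let \(\lambda(x)\) be the product of the labels of the facets through \(x\). Put
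\[
M(P,\lambda)=(P\times T)/\!\sim,\qquad (x,t)\sim(x,t')\ \text{ if }\ t^{-1}t'\in\lambda(x).
\]
The quasitoric manifolds are the smooth \(T\)-manifolds which are equivariantly homeomorphic to such a space. The orbit space of a quasitoric manifold is a smooth manifold with corners. If it is diffeomorphic to a convex polytope, the manifold is called \emph{strongly quasitoric}. A \emph{smooth structure on \(P\)} is a structure of a manifold with corners which has the same faces as \(P\).

Our aim is a simpler proof of the following classification \cite[Theorem 5.6, Corollaries 5.3 and 5.7]{W13}.

\begin{theorem}[Theorems \ref{thm:polytopes} and \ref{thm:structures}, Corollary \ref{cor:strong}]\label{thm:main}
Passing to the orbit space gives a bijection from the equivariant smooth structures on \(M(P,\lambda)\), up to equivariant diffeomorphism, to the smooth structures on \(P\), up to diffeomorphisms preserving \(\lambda\).

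Moreover, every combinatorial equivalence of simple polytopes is induced by a diffeomorphism. Hence a strongly quasitoric manifold is determined up to equivariant diffeomorphism by the combinatorial type of its polytope and its characteristic map.
\end{theorem}

We also obtain the six-dimensional part of the classification \cite[Theorem 6.1, Corollary 6.4]{W13}. Recall that a \emph{torus manifold} is a closed connected orientable \(2n\)-manifold with a smooth effective \(T\)-action which has a fixed point.

\begin{theorem}[Theorem \ref{thm:six}, Corollary \ref{cor:six}]\label{thm:mainsix}
Let \(M\) be a simply connected torus manifold of dimension six with \(H^{odd}(M)=0\). The face poset of \(M/T\) and the characteristic map determine \(M\) up to equivariant diffeomorphism. In particular, so does the equivariant homeomorphism type of \(M\).
\end{theorem}

We know of three earlier proofs of the statement about polytopes. Wiemeler \cite{W13} uses induction on the dimension, shellings, smoothing of corners and gluing diffeomorphisms of spheres. Davis \cite{D14} uses the h-cobordism theorem and an obstruction theory with coefficients in groups of homotopy spheres. Both prove more general statements about manifolds with corners, which the classification does not need and which we do not reprove. N.~and E.~Erokhovets \cite{EE} deduce the statement from the corresponding theorem of Bosio and Meersseman \cite{BM} on moment-angle manifolds.

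Our proof uses none of these tools. We order the vertices by a linear function, a classical device (see \cite{Z}, and \cite{DJ} in the present context). Each vertex then poses one extension problem on one face. After a projective transformation this face is the region between a floor and a roof, and the map is given near the roof. We transport all coordinates but the last down along a vector field, and we interpolate the last one monotonically. No obstruction arises, because nothing is prescribed in the interior of the floor. This step, Lemma~\ref{lem:roof}, is the new ingredient of the paper.

The passage from orbit spaces to manifolds was made in \cite{W13} with Davis's normal systems. Later Wiemeler \cite{W22} simplified it by constructing regular sections face by face, and Karshon and Kuroki \cite{KK} gave a general classification by means of cutting and blow-up functors. Our treatment is a shorter arrangement of known ideas. We combine the local formulas of \cite{W22} with the cocycle method of Haefliger and Salem \cite{HS}; the possibility of such a route is pointed out in \cite[Section 1]{KK}. The induction over faces in dimension six is the low-dimensional part of the argument in \cite{D14}.

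Throughout, smooth means \(C^\infty\), cohomology is integral unless coefficients are shown, and ``near \(A\)'' means ``on an open neighbourhood of \(A\)''.

Section~\ref{sec:faces} shows how to extend a map from a face to a neighbourhood of it. Section~\ref{sec:polytopes} constructs diffeomorphisms of polytopes. Section~\ref{sec:quasitoric} lifts them and completes the proof of Theorem~\ref{thm:main}. Section~\ref{sec:six} proves Theorem~\ref{thm:mainsix}.

\section{Maps between manifolds with faces}\label{sec:faces}

By a \emph{manifold with faces} we mean a compact connected manifold with corners \(X\) in which each face of codimension \(k\) lies in exactly \(k\) facets. A \emph{defining function} of a facet is a smooth function \(\geq0\) which vanishes exactly on that facet and has non-zero differential along it. Such functions exist by a partition of unity. By Hadamard's lemma, two defining functions of the same facet differ by a smooth positive factor. Defining functions of the facets through a point can be completed to a chart at that point.

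Let \(X\) and \(X'\) be manifolds with faces of the same dimension, with facets \(X_1,\dots,X_m\) and \(X'_1,\dots,X'_m\). We call a smooth map \(f\) from an open set \(U\subset X\) to \(X'\) \emph{admissible} if \(df\) is everywhere invertible and
\[
f^{-1}(X_i')=U\cap X_i\qquad\text{for all } i.
\]
Such a map pulls back defining functions to defining functions, and hence charts to charts. So it is a local diffeomorphism. In particular, if \(X'\) is simply connected, an admissible map defined on all of \(X\) is a covering and therefore a diffeomorphism.

\begin{lemma}\label{lem:thicken}
Let \(A\subset X\) be closed and let \(f\) be an admissible map defined near \(A\). Let \(g:F\to F'\) be a diffeomorphism from a face of \(X\) to a face of \(X'\), with \(g^{-1}(X_i')=F\cap X_i\) for all \(i\). Suppose that \(g=f\) near \(A\cap F\) in \(F\). Then there is an admissible map, defined near \(A\cup F\), which equals \(f\) near \(A\) and \(g\) on \(F\).
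\end{lemma}

\begin{proof}
Let \(X_1,\dots,X_k\) be the facets containing \(F\). For \(i\leq k\) choose a vector field \(\xi_i'\) on \(X'\) which points strictly inwards along \(X_i'\) and is tangent to all other facets. This is possible because these conditions are convex and can be met locally. For the same reason there are such fields \(\xi_i\) on \(X\) with \(\xi_i=f^*\xi_i'\) near \(A\). Let \(\varphi^i\) be the flow of \(\xi_i\), and put
\[
c:F\times[0,\varepsilon)^k\to X,\qquad c(y,t)=\varphi^1_{t_1}\circ\dots\circ\varphi^k_{t_k}(y).
\]
For \(i\leq k\) the point \(c(y,t)\) lies in \(X_i\) if and only if \(t_i=0\). For \(i>k\) it does so if and only if \(y\in X_i\). Since \(dc\) is invertible along \(F\times\{0\}\), the map \(c\) is a diffeomorphism onto a neighbourhood of \(F\) when \(\varepsilon\) is small. Define \(c'\) in the same way.

Then \(h=c'\circ(g\times\id)\circ c^{-1}\) is admissible and extends \(g\). As \(f\) carries \(\xi_i\) to \(\xi_i'\) near \(A\), we have \(h=f\) on an open neighbourhood \(O\) of \(A\cap F\). Choose disjoint open neighbourhoods \(U\) of \(A-O\) and \(V\) of \(F-O\), contained in the domains of \(f\) and \(h\), respectively. Use \(f\) on \(U\cup O\) and \(h\) on \(V\cup O\).
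\end{proof}

\section{Diffeomorphisms of simple polytopes}\label{sec:polytopes}

Let \(P\) and \(Q\) be combinatorially equivalent simple \(n\)-polytopes, \(n\geq1\), with corresponding facets \(P_i\) and \(Q_i\), \(i=1,\dots,m\). The goal of this section is the following result.

\begin{theorem}\label{thm:polytopes}
There is a diffeomorphism \(P\to Q\) which maps \(P_i\) onto \(Q_i\) for all \(i\).
\end{theorem}

The proof rests on one extension lemma.

\begin{lemma}\label{lem:roof}
Let \(v\) be a vertex of \(P\), and let \(C\) be the union of the facets which do not contain \(v\). Every admissible map \(f\) to \(Q\), defined near \(C\), agrees near \(C\) with an admissible diffeomorphism \(g:P\to Q\).
\end{lemma}

\begin{proof}
We first choose coordinates. Say \(v=P_1\cap\dots\cap P_n\). After an affine change, \(v=0\), the facet \(P_i\) is defined by \(x_i\geq0\) for \(i\leq n\), and it is defined by \(b_i+\langle a_i,x\rangle\geq0\), with \(b_i>0\), for \(i>n\). The projective transformation \(x\mapsto x/(1+Kx_n)\), \(K>0\), maps \(P\) diffeomorphically onto the polytope whose facets are defined by the \(x_i\) and by
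\[
p_i(x)=b_i(1-Kx_n)+\langle a_i,x\rangle,\qquad i>n.
\]
We replace \(P\) by this polytope, with \(K\) so large that every \(p_i\) is strictly decreasing in \(x_n\). We do the same with \(Q\), and obtain functions \(q_i\), \(i>n\). Thus on both polytopes the field \(\partial=\partial/\partial x_n\) has the following property:
\begin{itemize}
\item[\((*)\)] it is tangent to the facets \(1,\dots,n-1\), points strictly inwards along the facet \(n\), and points strictly outwards along the remaining facets.
\end{itemize}

Next we construct a vector field. Write \(f=(f_1,\dots,f_n)\) and \(\eta=f^*\partial\). Then \(\eta\) satisfies \((*)\), and
\[
\eta f_1=\dots=\eta f_{n-1}=0,\qquad \eta f_n=1.
\]
The function \(\rho=\prod_{i>n}p_i\) vanishes exactly on \(C\), and \(\partial\rho<0\) on \(P-C\). By \((*)\),
\[
\frac{\eta\rho}{\rho}=\sum_{i>n}\frac{\eta p_i}{p_i}
\]
tends to \(-\infty\) at every point of \(C\). So \(\eta\rho<0\) near \(C\), away from \(C\) itself. Patching \(\eta\) and \(\partial\) by a partition of unity, we obtain \(\delta>0\) and a field \(\xi\) on \(P\) such that
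\[
\xi\text{ satisfies }(*),\qquad \xi\rho<0\text{ on }P-C,\qquad \xi=\eta\text{ on }\{\rho\leq2\delta\}.
\]

Consider the flow lines of \(\xi\) in \(P-C\). For \(i<n\), such a line either lies in \(P_i\) or misses it. It can end only at \(C\) in forward time and only at \(P_n\) in backward time. Moreover, \(\xi\rho\) is bounded away from zero on each compact set \(\{\rho\geq a\}\), \(a>0\). Hence the line through \(x\) enters \(\{\rho<\delta\}\) in forward time, and it reaches \(P_n\) after a finite backward time \(\tau(x)\). Since \(\xi\) is transverse to \(P_n\), the function \(\tau\) is smooth on \(P-C\). It satisfies \(\xi\tau=1\) and is a defining function of \(P_n\) there.

Now we define \(g=(g_1,\dots,g_n)\). For \(i<n\), let \(g_i\) equal \(f_i\) on \(\{\rho\leq2\delta\}\) and be constant along flow lines. Locally \(g_i=f_i\circ\varphi_t\), where \(\varphi\) is the flow of \(\xi\) and \(t\) is fixed. Therefore \(g_1,\dots,g_{n-1}\) are smooth, and the common kernel of their differentials is \(\R\xi\).

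Both \(\tau\) and \(f_n\) are defining functions of \(P_n\) near the compact set \(\{\delta\leq\rho\leq2\delta\}\). So there is a constant \(\kappa>0\) with \(\kappa\tau\leq f_n\) on this set. Let \(\chi\) be a smooth non-increasing function of \(\rho\) which is \(1\) for \(\rho\leq\delta\) and \(0\) for \(\rho\geq2\delta\). Then \(\xi\chi\geq0\). Put
\[
g_n=\chi f_n+(1-\chi)\kappa\tau .
\]
This function is non-negative and vanishes exactly on \(P_n\), and
\[
\xi g_n=\chi+(1-\chi)\kappa+(\xi\chi)(f_n-\kappa\tau)>0 .
\]
Hence \(dg\) is everywhere invertible. Clearly \(g=f\) on \(\{\rho\leq\delta\}\).

It remains to locate \(g(x)\) when \(\rho(x)>\delta\). Let \(\hat x\) be the point on the flow line of \(x\) with \(\rho(\hat x)=\delta\). Then \(g(x)\) has the same first \(n-1\) coordinates as \(g(\hat x)=f(\hat x)\), and a smaller last coordinate. So for \(i>n\) we have
\[
q_i(g(x))>q_i(f(\hat x))>0.
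\]
For \(i<n\) we have \(g_i(x)=f_i(\hat x)\geq0\), with equality if and only if \(\hat x\in P_i\), that is, \(x\in P_i\). Thus \(g\) maps \(P\) to \(Q\) and is admissible. As \(Q\) is simply connected, \(g\) is a diffeomorphism.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:polytopes}]
Choose a linear function which takes distinct values at the vertices of \(P\), and list them as \(v_1,\dots,v_N\) by increasing value. Let \(A_j\) be the union of the faces all of whose vertices are among \(v_1,\dots,v_j\). We construct an admissible map near \(A_j\) by induction on \(j\). For \(A_1=\{v_1\}\), apply Lemma~\ref{lem:thicken} with \(A=\emptyset\).

Let \(j>1\), and let \(f\) be admissible near \(A_{j-1}\). Since \(P\) is simple, the edges descending from \(v_j\) span a face \(F\), of positive dimension. Its highest vertex is \(v_j\), and it contains every face with highest vertex \(v_j\). Hence \(A_j=A_{j-1}\cup F\), and \(A_{j-1}\cap F\) is the union of the facets of \(F\) which do not contain \(v_j\). Near this union, \(f|_F\) is an admissible map to the corresponding face \(F'\) of \(Q\). Lemma~\ref{lem:roof} extends it to a diffeomorphism \(F\to F'\), and Lemma~\ref{lem:thicken} then gives an admissible map near \(A_j\).

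Since \(A_N=P\), we end with an admissible map \(P\to Q\). It is a diffeomorphism because \(Q\) is simply connected.
\end{proof}

\section{Smooth structures on quasitoric manifolds}\label{sec:quasitoric}

Here we pass from orbit spaces to manifolds, beginning with the local structure. Let \(M\) be a closed connected \(2n\)-manifold with a smooth \(T\)-action. It is \emph{locally standard} if every orbit has an invariant neighbourhood which is equivariantly diffeomorphic to a neighbourhood of \(\{0\}\times T^{n-k}\times\{0\}\) in
\[
\C^k\times T^{n-k}\times\R^{n-k}.
\]
Here \(T\) acts in the standard way through some isomorphism \(T\cong T^k\times T^{n-k}\). In this model the orbit map is
\[
\pi(z,t,y)=(|z_1|^2,\dots,|z_k|^2,y).
\]
Every orbit contains a \emph{real point}, by which we mean a point \((s,1,y)\) with \(s\in\R^k\).

We use the theorem of Whitney \cite{Wh}, in the form given by Schwarz \cite{Sch}: a smooth function of \((s,y)\) which is even in each \(s_j\) is a smooth function of \((s_1^2,\dots,s_k^2,y)\). Restriction to the real points shows that the invariant smooth functions on the model are the smooth functions of \(\pi\). So \(M/T\) is a manifold with corners, on which a function is smooth if and only if its pull-back to \(M\) is smooth.

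Write \(\lambda(x)\) for the isotropy group over \(x\in M/T\). The \(k\) local facets at \(x\) carry distinct isotropy circles, so \(M/T\) is a manifold with faces. These circles determine the slice representation over \(x\). By the slice theorem \cite[Chapter VI]{Br}, we may therefore use any isomorphism \(T\cong T^k\times T^{n-k}\) in the model whose first \(k\) factors are these circles.

\begin{theorem}\label{thm:lift}
Let \(M\) and \(M'\) be locally standard, with \(H^2(M/T)=0\). Every diffeomorphism \(\Phi:M/T\to M'/T\) with \(\lambda'\circ\Phi=\lambda\) is induced by an equivariant diffeomorphism \(M\to M'\).
\end{theorem}

One lemma is needed.

\begin{lemma}\label{lem:gauge}
Let \(U\subset M/T\) be open, and let \(\Psi\) be an equivariant diffeomorphism of \(\pi^{-1}(U)\) which induces the identity on \(U\). Then \(\Psi(p)=a(\pi(p))\cdot p\) for a unique smooth map \(a:U\to T\).
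\end{lemma}

\begin{proof}
Uniqueness holds because the free orbits are dense. So we may work in the model. Restrict \(\Psi\) to the real points. By equivariance, its \(j\)-th complex component is odd in \(s_j\) and even in the other \(s_i\), and its \(T^{n-k}\)-component is even in all \(s_i\). By Hadamard's lemma and Whitney's theorem,
\[
\Psi(s,1,y)=(a_1s_1,\dots,a_ks_k,a_0,y),
\]
where \(a_0,\dots,a_k\) are smooth functions of \(\pi(s,1,y)\). Since \(\Psi\) preserves orbits, \(|a_j|=1\) for \(j=1,\dots,k\). Thus \(a=(a_1,\dots,a_k,a_0)\) satisfies the required formula at the real points, and hence everywhere.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lift}]
Since \(\Phi\) preserves the isotropy groups, we may use the same model over a point and over its image. In the resulting charts,
\[
\Phi(x,y)=(u_1x_1,\dots,u_kx_k,w),
\]
where \(w\) and \(u_j>0\) are smooth functions of \((x,y)\). The map
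\[
(z,t,y)\mapsto(\sqrt{u_1}\,z_1,\dots,\sqrt{u_k}\,z_k,t,w),
\]
with \(u_j\) and \(w\) evaluated at \(\pi(z,t,y)\), is smooth and equivariant and induces \(\Phi\). The same formula for \(\Phi^{-1}\) gives its inverse.

So \(\Phi\) has lifts \(\Psi_\alpha\) over the members \(U_\alpha\) of an open cover of \(M/T\). By Lemma~\ref{lem:gauge}, \(\Psi_\beta=(a_{\alpha\beta}\circ\pi)\cdot\Psi_\alpha\) for a smooth cocycle \(a_{\alpha\beta}:U_\alpha\cap U_\beta\to T\). This cocycle defines a principal \(T\)-bundle, which is trivial because \(H^2(M/T;\Z^n)=0\). Hence \(a_{\alpha\beta}=b_\alpha b_\beta^{-1}\) with smooth maps \(b_\alpha:U_\alpha\to T\). The lifts \((b_\alpha\circ\pi)\cdot\Psi_\alpha\) agree on overlaps and give the required diffeomorphism.
\end{proof}

\begin{theorem}\label{thm:structures}
Let \(\lambda\) be a characteristic map on a simple polytope \(P\). Passing to the orbit space induces a bijection
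\[
\frac{\{\text{equivariant smooth structures on }M(P,\lambda)\}}{\text{equivariant diffeomorphisms}}
\longrightarrow
\frac{\{\text{smooth structures on }P\}}{\text{diffeomorphisms preserving }\lambda}.
\]
\end{theorem}

\begin{proof}
Every equivariant smooth structure is locally standard. Indeed, over the interior of a face of codimension \(k\) the isotropy group is a \(k\)-torus, whose fixed set has codimension \(2k\). The non-trivial part of the slice representation is thus a faithful \(2k\)-dimensional representation of a \(k\)-torus, so its weights form a basis. This gives a smooth structure on \(P\), with the correct faces. An equivariant diffeomorphism induces a diffeomorphism of orbit spaces which preserves \(\lambda\). So the map is well defined. It is injective by Theorem~\ref{thm:lift}.

For surjectivity we use the moment-angle construction (compare \cite{BPR}). Let \(X\) be \(P\) with any smooth structure, choose defining functions \(p_1,\dots,p_m\) of its facets, and put
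\[
Z=\{(x,z)\in X\times\C^m:\ |z_i|^2=p_i(x)\text{ for all }i\}.
\]
Suppose that \((p_1,\dots,p_k,y)\) is a chart on an open set of \(X\) which meets only the first \(k\) facets. Over this set,
\[
\bigl(z_1,\dots,z_k,\ z_{k+1}/|z_{k+1}|,\dots,z_m/|z_m|,\ y\bigr)
\]
identifies \(Z\) with an invariant open subset of \(\C^k\times T^{m-k}\times\R^{n-k}\). In such a chart all the \(z_i\) and all smooth functions on \(X\) are smooth, so these charts are compatible. They make \(Z\) a smooth \(T^m\)-manifold. By Whitney's theorem, its invariant smooth functions are the smooth functions on \(X\).

Parametrizing the circles \(\lambda(P_i)\) gives an epimorphism \(T^m\to T\) which maps the isotropy group over \(x\) isomorphically onto \(\lambda(x)\). Its kernel \(L\) therefore acts freely, and \(Z/L\) is a smooth \(T\)-manifold with orbit space \(X\). Finally, the map
\[
P\times T^m\to Z,\qquad (x,t)\mapsto\bigl(x,\sqrt{p_1(x)}\,t_1,\dots,\sqrt{p_m(x)}\,t_m\bigr)
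\]
induces an equivariant homeomorphism \(M(P,\lambda)\to Z/L\) over \(P\).
\end{proof}

Applying Theorem~\ref{thm:lift} to the diffeomorphism of Theorem~\ref{thm:polytopes} gives the last assertion of Theorem~\ref{thm:main}.

\begin{corollary}\label{cor:strong}
Two strongly quasitoric manifolds are equivariantly diffeomorphic whenever some combinatorial equivalence of their polytopes preserves the characteristic maps.
\end{corollary}

\section{Torus manifolds of dimension six}\label{sec:six}

In dimension six the orbit space need not be a polytope, but its faces are of such low dimension that every extension problem can be solved.

\begin{theorem}\label{thm:six}
Let \(M\) and \(M'\) be simply connected six-dimensional torus manifolds whose odd cohomology vanishes. If there is an isomorphism between the face posets of \(M/T\) and \(M'/T\) which preserves the characteristic maps, then \(M\) and \(M'\) are equivariantly diffeomorphic.
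\end{theorem}

We use three known facts.
\begin{enumerate}
\item A torus manifold with vanishing odd cohomology is locally standard, and all faces of its orbit space, including the orbit space itself, are acyclic \cite[Theorem 2]{MP}.
\item A compact contractible smooth manifold of dimension \(d\leq3\) is diffeomorphic to \(D^d\). For \(d=3\) this follows from the Poincar\'e conjecture, proved by Perelman \cite{MT}.
\item For \(d\leq3\), every diffeomorphism of \(S^{d-1}\) extends to \(D^d\). For \(d=3\) see \cite{Sm}.
\end{enumerate}

\begin{lemma}\label{lem:fill}
Let \(F\) and \(F'\) be contractible manifolds with faces of dimension \(d\), \(1\leq d\leq3\). Every diffeomorphism \(f\) between open neighbourhoods of \(\partial F\) and \(\partial F'\) agrees near \(\partial F\) with a diffeomorphism \(F\to F'\).
\end{lemma}

\begin{proof}
Let \(\rho'\) be the product of defining functions of the facets of \(F'\). Let \(\rho\) be a smooth function on \(F\) which is positive in the interior and equals \(\rho'\circ f\) near \(\partial F\). For small \(\varepsilon\), the map \(f\) sends \(\{\rho\leq2\varepsilon\}\) diffeomorphically onto \(\{\rho'\leq2\varepsilon\}\), and these functions have no critical values in \((0,2\varepsilon]\). To see the latter, differentiate \(\log\rho'\) along a field pointing strictly outwards, as in Lemma~\ref{lem:roof}.

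So \(D=\{\rho\geq\varepsilon\}\) and \(D'=\{\rho'\geq\varepsilon\}\) are smooth manifolds with boundary, and they are deformation retracts of the interiors of \(F\) and \(F'\). By (2) they are discs. By (3), \(f|_{\partial D}\) extends to a diffeomorphism \(D\to D'\). By uniqueness of collars, the extension can be chosen equal to \(f\) near \(\partial D\). Use it on \(D\), and \(f\) elsewhere.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:six}]
Put \(X=M/T\) and \(X'=M'/T\). Since the orbits are connected, the orbit maps are surjective on fundamental groups \cite[Chapter II, Section 6]{Br}. Together with (1), this shows that all faces of \(X\) and \(X'\) are contractible. Write \(F\mapsto F'\) for the isomorphism of posets, and number the facets accordingly.

We go through the faces of \(X\) in order of increasing dimension. We maintain an admissible map \(f\), defined near the union \(A\) of the faces already treated, which sends each of them diffeomorphically onto the corresponding face. Let \(F\) be the next face, so that \(A\cap F=\partial F\). If \(F\) is a vertex, let \(g:F\to F'\) be the only map.

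Otherwise, \(f\) maps \(\partial F\) bijectively onto \(\partial F'\). Near each of its points, a face is the intersection of the facets which contain it. So \(f|_F\) is a local diffeomorphism to \(F'\) near \(\partial F\), and hence a diffeomorphism between neighbourhoods of \(\partial F\) and \(\partial F'\). Lemma~\ref{lem:fill} gives a diffeomorphism \(g:F\to F'\) equal to \(f\) near \(\partial F\).

In both cases Lemma~\ref{lem:thicken} applies to \(g\) and completes the step. The last step gives a diffeomorphism \(X\to X'\) which preserves the characteristic maps. Since \(H^2(X)=0\), it lifts by Theorem~\ref{thm:lift}.
\end{proof}

The interiors of the faces of \(M/T\) are the connected components of the level sets of \(\lambda\). An equivariant homeomorphism therefore induces an isomorphism of face posets which preserves \(\lambda\), and we obtain:

\begin{corollary}\label{cor:six}
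Let \(M\) and \(M'\) be simply connected six-dimensional torus manifolds whose odd cohomology vanishes. An equivariant diffeomorphism \(M\to M'\) exists exactly when an equivariant homeomorphism does.
\end{corollary}

\end{document}
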